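\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\cc}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Res}{Res}

\title{\bf A short proof of Ionel's relations\\ in the tautological ring of $\M_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Ionel's relations among the $\kappa$ classes in the Chow ring of
$\M_g$ from a residue computation on a projective bundle and a linear
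recursion. A single relation on the universal curve then shows that
$\kappa_1,\dots,\kappa_{[g/3]}$ generate the tautological ring.
\end{abstract}

Fix $g\ge2$ and let $\pi:\cc_g\to\M_g$ be the universal smooth complex curve
of genus $g$. Put $\psi=c_1(\omega_\pi)$ and $\kappa_a=\pi_*\psi^{a+1}$, so
that $\kappa_{-1}=0$ and $\kappa_0=2g-2$. The $\kappa$ classes generate the
tautological ring $R^*(\M_g)\subset A^*(\M_g)$. All our spaces are smooth
Deligne--Mumford stacks and all Chow rings have rational coefficients
\cite{V}; in particular, classes of positive codimension are nilpotent. We
omit pullbacks from the notation and write $[F]_m$ for the coefficient of a
monomial $m$ in a series $F$.

\medskip

The main theorem of Ionel's paper \cite[Theorem 1.4]{I} is an explicit family
of relations in $R^*(\M_g)$. The simplest of them read
\[
\Big[\exp\Big(-\sum_{a\ge1}\kappa_ax^a\sum_{j=0}^ac_{a,j}u^j\Big)
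\Big]_{x^{g+1-2d}u^d}=0
\]
for certain universal constants $c_{a,j}$. She deduced Faber's conjecture
\cite{F} that $\kappa_1,\dots,\kappa_{[g/3]}$ generate $R^*(\M_g)$, which
Morita \cite{Mo2} had proved in cohomology. Her proof compares two cycles of
branched covers of $\PP^1$, evaluates them by the formulas of Porteous and
Mumford, and expands the result over all the diagonals of a power of $\cc_g$.
This leads to a Riccati equation. The constants that arise in integrating its
solution are found by appealing to Harer stability.

Later approaches use more geometry. Pandharipande and Pixton \cite{PP} and
Janda \cite{J1} obtain larger families of relations by virtual localization on
the spaces of stable quotients of \cite{MOP}, again followed by an expansion
over diagonals. Yin \cite{Y} reproves the generation statement using the
$\mathfrak{sl}_2$-action on the Chow ring of the universal Jacobian.

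The proof given here uses none of these tools. Its geometric input is that
the effective divisors of large degree form a projective bundle over the
Jacobian. The residue theorem then shows that half of the graded pieces of a
generating function are polynomials. A linear recursion determines this
generating function up to a constant factor, and the relations say that the
polynomials have no poles. The constant factor does not affect this condition,
so it never has to be computed.

We keep several of Ionel's ideas: the classes $Y_d$ below (see also \cite{F}),
the Riccati equation, the change of variables, and the lift of the relations
to $\cc_g$. The vanishing in Theorem \ref{T.geom} is a case of the stable
quotient relations, in the symmetric form used in \cite[Section 4]{J1}. The
two poles in our proof play the part of the two fixed loci there. Reading
relations from the absence of poles is an idea found in \cite{PPZ,J2}. What we
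contribute is the reduction to large degree, where the vanishing is
elementary, the recursion that replaces the expansion over diagonals, and the
observation that the constant can be ignored.

\medskip

Section 1 proves the geometric vanishing, states the main Theorem
\ref{T.main}, and deduces Faber's conjecture from it. Section 2 solves the
recursion, and Section 3 completes the proof of Theorem \ref{T.main}. The
Appendix, on which nothing else depends, matches the relations with the
geometric identity from which Ionel starts.

\section{Geometric relations in large degree}

For $d\ge0$ let $p:\cc_g^d\to\M_g$ parametrize curves $C$ with points
$x_1,\dots,x_d$, not necessarily distinct. Let $D_{ij}$ be the class of the
diagonal $x_i=x_j$, and $\psi_i$ the pullback of $\psi$ from the $i$th factor.
Let $E$ be the Hodge bundle, and $F_d$ the rank $d$ bundle with fiber
$H^0(\cO_C(D)/\cO_C)$, where $D=x_1+\dots+x_d$. The class
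\[
Y_d=c(E^*)/c(F_d)\in A^*(\cc_g^d)
\]
is symmetric in the points. The quotient $F_d/F_{d-1}$ is the line bundle with
fiber $\cO_C(D)|_{x_d}$, so
\begin{equation}\label{Y.rec}
(1-\psi_d+D_{1d}+\dots+D_{d-1,d})\,Y_d=Y_{d-1}.
\end{equation}
Now add a point $x_0$, and let $\rho:\cc_g^{d+1}\to\cc_g$ remember only
$(C,x_0)$. Put $h=D_{01}+\dots+D_{0d}$, so that $h=0$ when $d=0$. For a
polynomial $\varphi$ with coefficients in $A^*(\cc_g)$, define
\[
\br{\varphi(h)}=\sum_{d\ge0}\frac{w^d}{d!}\,\rho_*\big(\varphi(h)\,Y_d\big)
\ \in A^*(\cc_g)[[w]].
\]

\begin{theorem}\label{T.geom}
If $r\equiv g\pmod2$, the codimension $r$ part of $\br{1+2h}$ is a polynomial
in $w$.
\end{theorem}

\begin{proof}
We show that the coefficient of $w^d$ vanishes for $d\ge2g-1$. We use the
following standard description of the Abel--Jacobi map
\cite[Sections 3 and 4]{K}. Over the base $\cc_g$ the universal curve has the
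section $x_0$. Its degree $d$ Picard scheme $J\to\cc_g$ is smooth and proper
of relative dimension $g$, and there is a Poincar\'e bundle $L$ which is
trivial along $x_0$. The direct image of $L$ on $J$ is a vector bundle $W$ of
rank $n=d+1-g\ge2$. The bundle of lines $\sigma:\PP(W)\to J$ is the space of
effective divisors of degree $d$, and the line bundle of the universal divisor
is $L\otimes\cO(1)$.

The map $\cc_g^{d+1}\to\PP(W)$ given by $D$ is finite of degree $d!$.
Restricting $L\otimes\cO(1)$ to $x_0$ shows that $h$ is the pullback of
$c_1(\cO(1))$, which we also call $h$. The cohomology sequence of
$\cO_C\subset\cO_C(D)$ is
\[
0\to\cO\to W\otimes\cO(1)\to F_d\to E^*\to0,
\]
so $Y_d$ is the pullback of $1/c(W\otimes\cO(1))$. Hence the coefficient of
$w^d$ in $\br{1+2h}$ is the pushforward from $J$ of
\[
\beta=\sigma_*\frac{1+2h}{c(W\otimes\cO(1))}.
\]
That pushforward lowers codimension by $g$, so it suffices to show that
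$\beta$ vanishes in even codimension.

Let $N(z)=\sum_ic_i(W)z^{n-i}$. Then $c(W\otimes\cO(1))=N(1+h)$, and
$1/N(z)=\sum_{i\ge0}s_iz^{-n-i}$ where $s_i=\sigma_*h^{n-1+i}$ are the Segre
classes \cite[Sections 3.1 and 3.2]{Fu}. Thus
$\sigma_*h^m=\Res_{z=0}z^m\,dz/N(z)$ for all $m\ge0$, and
\[
\beta=\Res_{z=0}\frac{(1+2z)\,dz}{N(z)N(1+z)}.
\]
The codimension $k$ part of this differential form is
\[
\sum_{i+j=k}s_is_j\,\frac{(1+2z)\,dz}{z^{n+i}(1+z)^{n+j}}.
\]
It is regular at infinity because $n\ge2$, so its residues at $0$ and $-1$ add
up to zero. For even $k$ it is invariant under $z\mapsto-1-z$, so these two
residues are equal. Both therefore vanish.
\end{proof}

The explicit relations involve the following constants, taken from
\cite[Definition 1.3]{I}.

\begin{defn}\label{D.qc}
The numbers $q_{k,j}$ $(k\ge0)$ and $c_{k,j}$ $(k\ge1)$ are zero unless
$0\le j\le k$. In that range they are determined by $q_{0,0}=1$ and, for
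$k\ge1$,
\begin{align}
q_{k,j}&=(2k+4j-2)q_{k-1,j-1}+(j+1)q_{k-1,j}
+\sum_{m=0}^{k-1}\sum_{l=0}^{j-1}q_{m,l}\,q_{k-1-m,j-1-l},\label{q.rec}\\
q_{k,j}&=(2k+4j)c_{k,j}+(j+1)c_{k,j+1}.\label{c.rec}
\end{align}
In particular $q_{k,k}>0$ and $c_{k,k}=q_{k,k}/(6k)>0$. We put
\[
Q(x,u)=\sum_{k\ge0}\sum_{j=0}^kq_{k,j}x^ku^j,\qquad
\Gamma(x,u)=\sum_{a\ge1}\kappa_ax^a\sum_{j=0}^ac_{a,j}u^j .
\]
\end{defn}

\begin{theorem}\label{T.main}
If $r\equiv g\pmod2$ and $r+2d>g$, then in $A^r(\cc_g)$
\begin{equation}\label{rel.C}
\Big[e^{-\Gamma(x,u)}\big(1-2xu\psi\,Q(x\psi,u)\big)\Big]_{x^ru^d}=0.
\end{equation}
For all $d\ge2$ and $b\ge0$ we have in $R^{g+1+b-2d}(\M_g)$
\begin{equation}\label{rel.b}
\Big[e^{-\Gamma(x,u)}\Big(\kappa_{b-1}
-2\sum_{a\ge0}\kappa_{a+b}x^{a+1}\sum_{j=0}^aq_{a,j}u^{j+1}\Big)
\Big]_{x^{g+2-2d}u^d}=0,
\end{equation}
and for $b=0$ this is $2d$ times the relation
\begin{equation}\label{rel.0}
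\big[e^{-\Gamma(x,u)}\big]_{x^{g+1-2d}u^d}=0.
\end{equation}
\end{theorem}

Relations \eqref{rel.b} and \eqref{rel.0} are those of \cite[Theorem 1.4]{I},
and the case $r+2d=g+2$ of \eqref{rel.C} also appears in \cite{I}. We prove
the theorem in Sections 2 and 3. The wider range in \eqref{rel.C} is familiar
from stable quotients \cite{PP,J1}. It lets us deduce generation from one
relation.

\begin{theorem}[Faber's conjecture; {\cite[Theorem 1.5]{I}}]\label{T.Faber}
The ring $R^*(\M_g)$ is generated by $\kappa_1,\dots,\kappa_{[g/3]}$, and
these classes satisfy no relation of degree at most $[g/3]$.
\end{theorem}

\begin{proof}
Let $r$ be whichever of $[g/3]+1$ and $[g/3]+2$ has the parity of $g$. Then
\eqref{rel.C} holds with $d=r$. The exponent of $u$ never exceeds that of $x$
in either factor, so only powers of $t=xu$ contribute. Given $a>g/3$, put
$b=a+1-r\ge0$. Multiplying by $\psi^b$ and applying $\pi_*$ gives
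\[
\Big[\exp\Big(-\sum_{j\ge1}c_{j,j}\kappa_jt^j\Big)
\Big(\kappa_{b-1}-2\sum_{j\ge0}q_{j,j}\kappa_{j+b}t^{j+1}\Big)\Big]_{t^r}=0.
\]
This relation is homogeneous of degree $a$, and the coefficient of $\kappa_a$
in it is
\[
\begin{cases}
-2q_{r-1,r-1}&\text{if }b\ge2,\\
-2q_{r-1,r-1}-\kappa_0c_{r,r}&\text{if }b=1,\\
-2q_{a,a}+2\kappa_0c_{a,a}=-2(6a-2g+2)c_{a,a}&\text{if }b=0.
\end{cases}
\]
All three are negative. So $\kappa_a$ is a polynomial in
$\kappa_1,\dots,\kappa_{a-1}$, which proves generation.

The second assertion is a known topological fact, which we quote, as do
\cite{F,I}. The classes $\kappa_1,\kappa_2,\dots$ are algebraically
independent in the stable cohomology of the mapping class groups
\cite{Mi,Mo1}. In degrees at most $2g/3$, the stable rational cohomology
injects into that of the mapping class group of a genus $g$ surface with one
boundary component. This is Harer stability \cite{H}, in the range of
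\cite[Theorem 1.1]{W}. The $\kappa$ classes of that group are pulled back from
$\M_g$, and the assertion follows.
\end{proof}

\begin{rem}
One finds $q_{1,1}=5$, $c_{1,1}=5/6$ and $c_{2,2}=5$. With $d=2$, relation
\eqref{rel.b} for $g=4$ and $b=1$ reads $3\kappa_1^2=32\kappa_2$, and
\eqref{rel.0} for $g=5$ reads $5\kappa_1^2=72\kappa_2$. Both agree with
\cite{F}.
\end{rem}

\section{Generating functions}

In this section we compute the ratio of $\br h$ to $\br1$. The derivation
$\cD=2x\,\partial_x+(1+4u)\,\partial_u$ acts on coefficients by
\begin{equation}\label{D.coef}
[\cD F]_{x^ku^j}=(2k+4j)[F]_{x^ku^j}+(j+1)[F]_{x^ku^{j+1}}.
\end{equation}
So \eqref{q.rec} and \eqref{c.rec} give, respectively,
\begin{align}
Q&=1+x\,\cD(uQ)+xuQ^2,\label{Q.eq}\\
\pi_*\big(\psi\,Q(x\psi,u)\big)&=\kappa_0+\cD\Gamma.\label{Gamma.eq}
\end{align}
Following \cite{I}, we substitute
\begin{equation}\label{subs}
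x=\frac1v,\qquad u=-\frac w{v^2}=\frac{v^{-2}-1}4,
\qquad\text{where }v=\sqrt{1+4w}=1+2w+\cdots.
\end{equation}
Let $\theta=w\,d/dw$. Then $\theta v=-2uv$, $\theta x=2ux$ and
$\theta u=u(1+4u)$, so $\theta$ acts on functions of $x$ and $u$ as $u\cD$.
Define
\begin{equation}\label{f.def}
f=\frac{v-1}2-\psi u\,Q(\psi/v,u)\ \in\ w\,A^*(\cc_g)[[w]].
\end{equation}

\begin{lemma}\label{L.Riccati}
We have $f+f^2-\psi\,\theta f=w$.
\end{lemma}

\begin{proof}
With $Q$ and $\cD(uQ)$ evaluated at $(\psi/v,u)$,
\[
f+f^2=w-\psi uvQ+\psi^2u^2Q^2,\qquad
-\psi\,\theta f=\psi uv+\psi^2u\,\cD(uQ).
\]
The sum is $w$ by \eqref{Q.eq}.
\end{proof}

\begin{theorem}\label{T.ratio}
We have $\br h=f\,\br1$.
\end{theorem}

\begin{proof}
Identify the diagonal $x_0=x_d$ with the space of points $x_0,\dots,x_{d-1}$.
On it, $h$ restricts to $D_{01}+\dots+D_{0,d-1}-\psi$, and so $(1+h)Y_d$
restricts to $Y_{d-1}$ by \eqref{Y.rec}. By symmetry in $x_1,\dots,x_d$,
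\[
\rho_*\big(h^{k+1}(1+h)Y_d\big)=d\,\rho_*\big(D_{0d}\,h^k(1+h)Y_d\big)
=d\,\rho_*\big((h-\psi)^kY_{d-1}\big)
\]
for $d\ge1$ and $k\ge0$. The left side is zero for $d=0$. Summing over $d$
gives
\begin{equation}\label{moments}
\br{h^{k+1}}+\br{h^{k+2}}=w\,\br{(h-\psi)^k}.
\end{equation}

Now consider the operator $\nabla\alpha=f\alpha-\psi\,\theta\alpha$ on
$A^*(\cc_g)[[w]]$. It commutes with $\psi$ and satisfies
$\nabla(w\alpha)=w(\nabla-\psi)\alpha$. Lemma \ref{L.Riccati} says that
$\nabla1+\nabla^21=w$, and applying $\nabla^k$ gives
\[
\nabla^{k+1}1+\nabla^{k+2}1=w\,(\nabla-\psi)^k1.
\]
This is the same recursion as \eqref{moments}. Hence the differences
$m_k=\br{h^k}-\br1\cdot\nabla^k1$ satisfy
\[
m_0=0,\qquad m_{k+1}+m_{k+2}=w\sum_{j=0}^k\binom kj(-\psi)^{k-j}m_j.
\]
Modulo any fixed power of $w$, we have $m_k=0$ for large $k$. Indeed, $h$ is
nilpotent on each $\cc_g^{d+1}$, while $\nabla^k1$ lies in the ideal
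$(w,\psi)^k$ and $\psi$ is nilpotent.

Suppose that $w^l$ divides every $m_k$, as it does for $l=0$. Then
$m_1\equiv-m_2\equiv m_3\equiv\cdots$ modulo $w^{l+1}$, so $w^{l+1}$ divides
every $m_k$. By induction all $m_k$ vanish, and $m_1=0$ is the assertion.
\end{proof}

\section{Poles of the generating function}

Define polynomials $P_r(u)\in A^r(\cc_g)[u]$ by
\[
\sum_{r\ge0}x^rP_r(u)=e^{-\Gamma(x,u)}\big(1-2xu\psi\,Q(x\psi,u)\big).
\]

\begin{lemma}\label{L.formula}
There is a class $K=1+K_1+K_2+\cdots$, with $K_i\in A^i(\M_g)$ independent of
$w$, such that under the substitution \eqref{subs}
\begin{equation}\label{formula}
\br{1+2h}=K\sum_{r\ge0}v^{g-r}P_r(u).
\end{equation}
\end{lemma}

\begin{proof}
The series $\br1$ is the pullback of $Z=\sum_d\frac{w^d}{d!}\,p_*Y_d$ from
$\M_g$. Forgetting $x_0$ pushes $h$ forward to $d$, so $\pi_*\br h=\theta Z$.
Theorem \ref{T.ratio} and \eqref{Gamma.eq} now give
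\[
\theta Z=Z\,\pi_*f=-u(\kappa_0+\cD\Gamma)\,Z.
\]
The invertible series $v^{g-1}e^{-\Gamma(1/v,u)}$ satisfies the same equation.
Hence $Z=Kv^{g-1}e^{-\Gamma(1/v,u)}$ with $K$ independent of $w$. Setting
$w=0$ gives $K=c(E^*)e^{\Gamma(1,0)}$, whose codimension $0$ part is $1$.
Finally, $\br{1+2h}=(1+2f)Z$, and $1+2f=v\,(1-2xu\psi\,Q(x\psi,u))$ by
\eqref{f.def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
Since $u=(v^{-2}-1)/4$, each $T_r=v^{g-r}P_r(u)$ is a Laurent polynomial in
$v$ whose exponents have the parity of $g-r$. The powers of $v$ are linearly
independent in $\Q[[w]]$, so we may treat $v$ as an indeterminate.

Let $r\equiv g\pmod2$. By Theorem \ref{T.geom} and Lemma \ref{L.formula}, the
sum $T_r+K_1T_{r-1}+K_2T_{r-2}+\cdots$ is a polynomial in $w=(v^2-1)/4$. Hence
its even part in $v$,
\[
T_r+K_2T_{r-2}+K_4T_{r-4}+\cdots,
\]
has no pole at $v=0$. By induction on $r$, neither does $T_r$. If $P_r$ is
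nonzero of degree $e$, the lowest power of $v$ in $T_r$ is $v^{g-r-2e}$. So
$r+2e\le g$, and this proves \eqref{rel.C}.

To obtain \eqref{rel.b}, take $r=g+2-2d$, multiply \eqref{rel.C} by $\psi^b$
and apply $\pi_*$. (If $r<0$ there is nothing to prove.) When $b=0$, put
$k=g+1-2d$. By \eqref{Gamma.eq}, the left side of \eqref{rel.b} is
\[
2\big[(\cD-\kappa_0)e^{-\Gamma}\big]_{x^ku^{d-1}}.
\]
Since $2k+4(d-1)=\kappa_0$, formula \eqref{D.coef} reduces this to
$2d\,[e^{-\Gamma}]_{x^ku^d}$, which gives \eqref{rel.0}.
\end{proof}

\appendix
\section{Appendix}

Ionel presents \eqref{rel.b} as the explicit form of a geometric identity. Our
proof did not pass through that identity, but the comparison can be recovered
from Lemma \ref{L.formula}. We do so here without using the vanishing
statements of Section 1.

Fix $d\ge2$, and let $y$ be the codimension $g+1-d$ part of $Y_d$. The
identity of \cite[Theorem 1.1]{I} is $\delta_b=0$, where
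\[
\delta_b=(2d+\kappa_0)\,p_*(\psi_1^by)-(d-1)\kappa_{b-1}\,p_*(D_{12}\,y).
\]
Let $R_b$ denote the left side of \eqref{rel.b}.

\begin{prop}\label{P.compare}
Evaluating the pushforwards in $\delta_b$ gives
\[
2d\,\delta_b=(-1)^d\,d!\,\big((2d+\kappa_0)R_b-\kappa_{b-1}R_1\big).
\]
In particular $\delta_1=(-1)^dd!\,R_1$, so each of the families $\delta_b=0$
and $R_b=0$ is a linear recombination of the other.
\end{prop}

\begin{proof}
Put $r=g+2-2d$. Let $\eta$ and $\zeta$ be the codimension $r$ parts of
$\rho_*((1+2h)Y_d)$ and $p_*Y_d$. Then
\[
\eta_b:=\pi_*(\psi^b\eta)=\kappa_{b-1}\zeta+2d\,p_*(\psi_1^by).
\]
The right side of \eqref{Y.rec} is pulled back from $\cc_g^{d-1}$, so $p_*$
kills it. This gives $(d-1)p_*(D_{12}\,y)=p_*(\psi_1y)-\zeta$, and therefore
$2d\,\delta_b=(2d+\kappa_0)\eta_b-\kappa_{b-1}\eta_1$.

Mumford's formula \cite{Mu} on $\M_g$ reads
$c(E^*)=\exp\big(-\sum_{a\ge1}\frac{B_{a+1}}{a(a+1)}\kappa_a\big)$, where the
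$B_a$ are the Bernoulli numbers. By Lemma \ref{L.Stirling} below,
$K=c(E^*)e^{\Gamma(1,0)}=1$. So $\eta=d!\,[v^{2d-2}P_r(u)]_{w^d}$ by
\eqref{formula}. The coefficient of $w^d$ in
$v^{2d-2}u^j=(-w)^j(1+4w)^{d-1-j}$ is $(-1)^d$ for $j=d$ and zero otherwise.
Thus $\eta_b=(-1)^dd!\,R_b$.
\end{proof}

The remaining identity is obtained in \cite{I} from Harer stability. It is a
form of the classical link between Debye's expansion of Bessel functions and
Stirling's series \cite[Chapter 10]{O}, and it has a direct proof.

\begin{lemma}\label{L.Stirling}
We have $c_{a,0}=B_{a+1}/(a(a+1))$ for all $a\ge1$.
\end{lemma}

\begin{proof}
Let $\gamma(x,u)=\sum c_{k,j}x^ku^j$, so that $\cD\gamma=Q-1$. In this proof
$x$ is a formal variable, $s>0$ and $w\ge0$ are real, $v=\sqrt{s^2+4w}$ and
$u=-w/v^2$. Consider the power series in $x$
\begin{align*}
G(s,w)&=v-s\log(s+v)+\tfrac x2\log v-x\,\gamma(x/v,u),\\
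F(s,w)&=\theta G=\tfrac12(v-s)-xu\,Q(x/v,u).
\end{align*}
The computation of Lemma \ref{L.Riccati} gives $sF+F^2-x\,\theta F=w$. Put
$H=w/F$ and $\widetilde F=H-s+x$. Dividing the equation by $F$ gives
$\widetilde F=F+x\,\theta\log H$. Hence
\[
x\,\theta\widetilde F=x\,\theta H=H(\widetilde F-F)
=(s-x)\widetilde F+\widetilde F^2-w.
\]
So $\widetilde F$ and $F(s-x,w)$ solve the same equation, and both equal
$(v-s)/2$ at $x=0$. The equation determines the higher coefficients
recursively, since $v\ne0$, so the two series coincide. It follows that
\[
G(s-x,w)-G(s,w)-x\log H
\]
is independent of $w$.

As $w\to\infty$ we have, coefficient by coefficient,
$G(s-x,w)-G(s,w)=x\log v+o(1)$ and $\log H=\log(v/2)+o(1)$. The constant is
therefore $x\log2$. Evaluating instead at $s=1$ and $w=0$, where $H=1-x$, we
find
\[
\gamma\Big(\frac x{1-x},0\Big)-\gamma(x,0)
=-1-\Big(\frac1x-\frac12\Big)\log(1-x).
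\]
At most one power series without constant term satisfies this equation. By
Stirling's formula, $\sum_{a\ge1}\frac{B_{a+1}}{a(a+1)}x^a$ is the asymptotic
expansion of $\log\big(n!\,e^nn^{-n}/\sqrt{2\pi n}\big)$ in $x=1/n$. It
satisfies the equation because $n!=n\,(n-1)!$.
\end{proof}

\end{document}
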